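\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}\newcommand{\Sph}{\mathbb S}
\newcommand{\G}{\mathbf G}\newcommand{\Gb}{\overline{\mathbf G}}
\newcommand{\W}{\mathbf W}\newcommand{\Wb}{\overline{\mathbf W}}
\newcommand{\K}{\mathbf K}\newcommand{\kk}{\mathbf k}
\newcommand{\Ka}{\mathbf K^{\mathrm{alg}}}
\newcommand{\LL}{\mathbf L}\newcommand{\LA}{\mathbf{LA}}
\newcommand{\N}{\mathbf N}\newcommand{\St}{\mathbf S}
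\newcommand{\San}{\mathbf S^{\mathrm{an}}}
\newcommand{\Sfib}{\mathcal S^{\mathrm{fib}}}
\newcommand{\A}{\mathcal A}\newcommand{\tp}{\mathrm{top}}
\newcommand{\Cr}{C^*_{\mathrm{red}}}\newcommand{\EG}{\underline E\Gamma}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\pos}{pos}\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\fgt}{fgt}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cofib}{cofib}\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{The parametrized surgery sequence, K-theory and the signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We map the parametrized surgery sequence of Weiss and Williams to the real or complex analytic surgery sequence of Higson and Roe, integrally and at the level of spectra. In low degrees this gives the transformation studied by Higson--Roe and Piazza--Schick, which is thereby continued indefinitely to the left without inverting $2$.

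Our second result is that the new transformation is almost onto. If the fundamental group satisfies the Baum--Connes conjecture and has a finite dimensional classifying space for proper actions, then $8$ annihilates the cokernel in real K-theory in all large degrees. The number $8$ is optimal. As an application we find fibre bundles that are trivial as block bundles and whose rho classes have arbitrarily large order.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a closed connected oriented manifold $V$ of dimension $n\ge5$, with fundamental group $\Gamma$ and universal cover $\widetilde V$. Topology attaches to it the surgery exact sequence, which computes the structure set $\mathcal S(V)$. Analysis attaches to it the K-theory sequence of the Roe algebra $C^*(\widetilde V)^\Gamma$, viewed as an ideal in $D^*(\widetilde V)^\Gamma$. The signature connects the two:
\begin{equation}\label{classical}
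\begin{CD}
L_{n+1}(\ZZ\Gamma)@>>>\mathcal S(V)@>>>\mathcal N(V)@>>>L_n(\ZZ\Gamma)\\
@VV{\Ind}V @VV{\rho}V @VV{\beta}V @VV{\Ind}V\\
K_{n+1}(\Cr\Gamma)@>>>K_{n+1}(D^*(\widetilde V)^\Gamma)@>>>K_n(V)@>>>K_n(\Cr\Gamma).
\end{CD}
\end{equation}
The first arrow of the top row is a group action. Higson and Roe \cite{HR} constructed this diagram with $2$ inverted. The main theorem of Piazza and Schick \cite{PS} gives an index theoretic construction for smooth $V$ of odd dimension. Their diagram commutes integrally, because they use two copies of the odd signature operator. Zenobi \cite{Ze} treated topological manifolds of either parity. Weinberger, Xie and Yu \cite{WXY} proved that $\rho$ is additive and defined it without the doubling. The different definitions of $\rho$ are compared in \cite{WXY,LXY}.

Both rows continue to the left, but the vertical maps then have to be divided by $2$ once in every two degrees. Accordingly, \cite[Remark 4.6]{PS} expects a continuation of the diagram provided that $2$ is inverted. With $2$ inverted there is even a map of spectra, due to Land and Nikolaus \cite{LN}. The integral map of spectra in \cite{LN,LNS} goes in the opposite direction, from connective K-theory to the L-theory of $C^*$-algebras. At the prime $2$, the map $\beta$ factors through ordinary homology \cite{RoW}.

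\medskip
\emph{Our aim is to show that no denominators are needed once the top row is continued by fibre bundles in place of block bundles, and that the transformation then reaches almost all of the analytic sequence.}

\medskip
The continuation by fibre bundles is due to Weiss and Williams \cite{WW}. For a finite connected complex $X$ with an oriented spherical fibration, and an integer $r$, there is a cofibre sequence of spectra $\N^r(X)\to\LA^r(X)\to\St^r(X)$. We call it the \emph{parametrized surgery sequence}. In degrees below $r$ its homotopy groups form Ranicki's algebraic surgery sequence. For $X=V$ and $r=n$ the higher groups classify, in a range, fibre homotopy trivialized bundles over spheres with fibre $V$.

Let $\FF$ be $\RR$ or $\CC$, and form all $C^*$-algebras over $\FF$. Write $\San(X)$ for the spectrum with homotopy groups $K_*(D^*(\widetilde X)^\Gamma)$, where $\Gamma=\pi_1X$. Call an integer $m$ \emph{admissible} if it is even for $\FF=\CC$, or divisible by $4$ for $\FF=\RR$.

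\begin{theorem}[Theorem \ref{main}]
For admissible $m$ and $r\le m+1$ there is a map of cofibre sequences of spectra
\begin{equation}\label{new}
\begin{CD}
\N^r(X)@>>>\LA^r(X)@>>>\St^r(X)\\
@VV{\beta_m}V @VV{\Ind_m}V @VV{\rho_m}V\\
\Sigma^mX_+\wedge\K(\FF)@>>>\Sigma^m\K(\Cr\Gamma)@>>>\Sigma^m\San(X).
\end{CD}
\end{equation}
If $X=V$ is smooth, $n$ is odd, $\FF=\CC$, $m=n+1$ and $r=n+2$, it induces \eqref{classical}, up to signs.
\end{theorem}

The second theorem describes the image. In the real case we write $KO$ for K-theory. Connective equivariant K-homology maps to the analytic structure group by
\[
\iota\colon ko^\Gamma_j(\EG,\widetilde X)\longrightarrow KO_j(D^*(\widetilde X)^\Gamma).
\]
Every $r$ satisfies $m-2\le r\le m+1$ for exactly one multiple $m$ of $4$, and we take this $m$.

\begin{theorem}[Theorem \ref{realization} and Corollary \ref{cokernel}]
For every $X$ and every $j$, the image of
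\[
\rho_m\colon\pi_{m+j}\St^r(X)\longrightarrow KO_j(D^*(\widetilde X)^\Gamma)
\]
contains $8$ times the image of $\iota$.

Suppose that $\Gamma$ satisfies the Baum--Connes conjecture and that $d=\max(\dim\EG,\dim X+1)$ is finite. Then the cokernel of $\rho_m$ is annihilated by $8$ for $j\ge d$. More generally it is annihilated by $2^{4l+3}$ for $j\ge d-8l$, and this bound is optimal for every $l\ge0$.
\end{theorem}

The group $\Gamma$ may have torsion. Away from $2$ the theorem follows from \cite{LN}, so its content is at the prime $2$. There no homomorphisms out of the ordinary structure groups can have cokernels of uniformly bounded exponent: for suspensions of even dimensional real projective spaces those groups have exponent $2$, while the exponents of the analytic groups are unbounded. In Corollary \ref{bundles} we deduce that the rho class detects bundles which block surgery does not see.

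To construct \eqref{new} we invert the Bott element in topological hermitian K-theory. The main work lies in the second theorem, whose proof is arithmetic. We represent twice a given analytic class by a hermitian class over a real number field. We multiply this by a class which isolates one real place and kills it at all finite places, at the cost of a factor $4$. The transfer of the product to $\QQ$ then lifts to $\ZZ$, and from there to the sphere spectrum.

\begin{remark}
Several ingredients are taken from elsewhere. The map from connective K-theory to topological hermitian K-theory, and the periodic version of the latter, appear in \cite{LNS,KSW}. Randal-Williams \cite{RW} uses Grothendieck--Witt theory to study signatures of families and their divisibility. For the ring $\ZZ[\frac12]$, the relation between hermitian and topological K-theory is known from Berrick and Karoubi \cite{BK}. Specialization to algebraic points and the isolation of a real place by transferring a Pfister form are classical devices.
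\end{remark}

\begin{remark}
Our rho class of a topological fibre bundle is defined through the Weiss--Williams map. We identify it with the analytic rho class for a single homotopy equivalence. We do not give a description by families of operators in higher degrees.
\end{remark}

\section{Signature and rho classes defined by Bott inversion}

\subsection{Hermitian K-theory}

For a Poincar\'e $\infty$-category $\mathcal C$ in the sense of \cite{CDH2}, let $\Ka(\mathcal C)$ be its connective algebraic K-theory and $\LL(\mathcal C)$ its L-theory. For $r\in\ZZ$ put
\[
\G^r(\mathcal C)=\Sigma^r\mathrm{GW}^{[-r]}(\mathcal C).
\]
Thus an $r$-dimensional Poincar\'e object defines a class in $\pi_r\G^r$. For a ring or additive category with involution we use perfect complexes with the quadratic structure. We need the following known facts.

\begin{itemize}
\item[(G1)] There is a genuine $C_2$-spectrum $\mathrm{KR}$ with $\G^r=(S^{r\sigma}\wedge\mathrm{KR})^{C_2}$, where $\sigma$ is the sign representation. There are natural cofibre sequences \cite{CDH2}
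\begin{gather*}
\Sigma^r\Ka\xrightarrow{\hyp}\G^r\xrightarrow{\ s\ }\G^{r+1}\xrightarrow{\fgt}\Sigma^{r+1}\Ka,\\
(S^{r\sigma}\wedge\Ka)_{hC_2}\longrightarrow\G^r\longrightarrow\LL .
\end{gather*}
In particular $\pi_j\G^r=\pi_j\LL$ for $j<r$, and $\G^\infty:=\colim_r\G^r=\LL$.

\item[(G2)] For additive categories with involution, $\G^{r+4}\simeq\Sigma^4\G^r$, compatibly with $s$. For complex linear categories with antilinear involution, $\G^{r+2}\simeq\Sigma^2\G^r$ \cite{CDH2,Sch}.

\item[(G3)] If $R$ is commutative, $\frac12\in R$, and $\A$ is $R$-linear, there are natural associative products $\G^r(R)\wedge\G^{r'}(\A)\to\G^{r+r'}(\A)$, compatible with $s$ and with (G2) \cite{Sch}. The endomorphism $h=\hyp\circ\fgt$ is multiplication by $\langle1\rangle+\langle-1\rangle$. We put
\[
t=\langle1\rangle-\langle-1\rangle=2-h .
\]

\item[(G4)] The functor $\G^r$ sends Poincar\'e--Verdier sequences to cofibre sequences \cite{CDH2}. If $\mathcal C'\subset\mathcal C$ is dense and $Q=K_0\mathcal C/K_0\mathcal C'$, the cofibre of $\G^r(\mathcal C')\to\G^r(\mathcal C)$ is $(S^{r\sigma}\wedge HQ)^{hC_2}$. It therefore has no homotopy above degree $r$. This is the cofinality theorem; see \cite{CDH4}, and \cite{Sch} when $2$ is invertible.

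\item[(G5)] For a connective ring spectrum $\Lambda$, with a duality preserving finitely generated free modules, the map $\LL(\Lambda)\to\LL(\pi_0\Lambda)$ of quadratic L-spectra is an equivalence. This is the algebraic $\pi$--$\pi$ theorem \cite{CDH3}.
\end{itemize}

\subsection{The parametrized surgery sequence}

Let $Y$ be a space with an oriented stable spherical fibration $\nu$ of virtual dimension $0$. Finite parametrized spectra over $Y$, with the $\nu$-twisted duality and the quadratic structure, form a Poincar\'e category. For connected $Y$ its objects are the finite $\Sph[\Omega Y]$-modules. We write $\LA^r(Y)$ for $\G^r$ of this category. By \cite{CDH2} it is the spectrum $\LA_\bullet(Y,\nu,r)$ of \cite{WW}.

From now on $X$ is a finite connected complex equipped with such a $\nu$, and $\Gamma=\pi_1X$. For a manifold we take the normal fibration. The assembly map defines the cofibre sequence
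\[
\N^r(X):=\colim_{x\in X}\LA^r(\{x\})\longrightarrow\LA^r(X)\longrightarrow\St^r(X).
\]
For $r=\infty$ this is, by (G5), the periodic algebraic surgery sequence of \cite{Ra} with decoration $h$. It receives the top row of \eqref{classical}, with $\mathcal S(V)$ mapping to $\pi_{n+1}\St^\infty(V)$. By (G1), the sequences for $r$ and for $\infty$ have the same homotopy groups below degree $r$.

Let $\Sfib(V)$ be the space classifying bundles of closed topological manifolds with a fibre homotopy equivalence to the trivial bundle with fibre $V$. Weiss and Williams \cite{WW} construct a map
\begin{equation}\label{wwmap}
\Sfib(V)\longrightarrow\Omega^{\infty+n+1}\St^n(V).
\end{equation}
It is an isomorphism on $\pi_k$ for $k\ge1$ in the concordance stable range of $V$; see also \cite[\S4.2]{WWs}. For smoothable $V$ this range tends to infinity with $n$ \cite{Ig,WWs}. The map \eqref{wwmap} refines the surgery theoretic identification of $\pi_k$ of the block structure space with $\pi_{n+k+1}\St^\infty(V)$, for $k\ge1$.

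\subsection{The signature as a map of spectra}

For a unital Banach algebra $A$ with involution, let $\G^r_\tp(A)$ be the realization of the simplicial spectrum $\G^r(C(\Delta^\bullet,A))$. The same construction turns $\Ka(A)$ into connective topological K-theory $\kk(A)$, and it leaves $\LL(A)$ unchanged \cite[\S10]{Sch}, \cite[\S3]{LNS}. The sequences in (G1) pass to the realizations. All this applies to unital Banach categories too, since they are filtered unions of categories Morita equivalent to algebras.

Let $\A$ be a unital $C^*$-category over $\FF$. Give each object its standard positive form. Unitaries are isometries of these forms, and the construction respects sums and tensor products. Group completion and realization therefore give a natural multiplicative map
\[
\pos\colon\kk(\A)\longrightarrow\G^0_\tp(\A),
\]
compare \cite{LNS}. In particular the Bott element $b\in\pi_*\kk(\FF)$ acts on each $\G^r_\tp(\A)$. Periodic K-theory is $\K(\A)=\kk(\A)[b^{-1}]$.

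\begin{lemma}\label{bott}
The map $s\circ\pos$ induces an equivalence $\K(\A)\simeq\G^1_\tp(\A)[b^{-1}]$.
\end{lemma}
\begin{proof}
By polar decomposition \cite{Ka}, the maps $\pos$ and $\langle-1\rangle\pos$ identify $\pi_j\G^0_\tp(\A)$ with $K_j(\A)\oplus K_j(\A)$ for $j\ge0$. Under this identification $\hyp$ is the diagonal. The first sequence in (G1) shows that $s\circ\pos$ is an isomorphism on $\pi_j$ for $j\ge0$. Its cofibre is thus bounded above, and vanishes when $b$ is inverted.
\end{proof}

\begin{definition}
For admissible $m$ and $r\le m+1$, the \emph{signature} is the natural map
\[
\sig_m\colon\G^r(\A)\to\G^{m+1}_\tp(\A)\simeq\Sigma^m\G^1_\tp(\A)\to\Sigma^m\G^1_\tp(\A)[b^{-1}]\simeq\Sigma^m\K(\A).
\]
\end{definition}

\begin{lemma}\label{properties}
\begin{enumerate}
\item On $\pi_m\G^{m+1}(\A)\cong L_0(\A)$, the map $\sig_m$ sends a hermitian form to the difference of its positive and negative parts.
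\item On $\G^r(\A)$ with $r\le m$ we have $\sig_m\circ\,t=2\sig_m$.
\item Up to sign and Bott periodicity, as natural maps on $\G^{m+1}(\A)$,
\[
\sig_{m+2}=2\sig_m\quad(\FF=\CC),\qquad\sig_{m+8}=16\sig_m\quad(\FF=\RR).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $m=0$. By construction $\sig_0\circ\pos$ is the canonical map $\kk\to\K$, and $\sig_0\circ h=0$ on $\G^0$ because $s\circ\hyp=0$. This gives (1) and (2).

For (3) let $p$ be $2$ or $8$. Both maps factor through $\G^1_\tp(\A)[b^{-1}]$, so by Lemma \ref{bott} we may compare them after composing with $s\circ\pos$. Let $e\in\pi_{-p}\G^1_\tp(\FF)$ correspond to $s^{p+1}(1)$ under (G2). Then $\sig_p\circ\pos=\sig_0\circ(e\cdot\pos)$. After inverting $b$ we have $e=s\pos(c)$ for some $c\in K_{-p}(\FF)$. Since $\pos$ is multiplicative, $\sig_p=c\cdot\sig_0$.

For $\FF=\CC$, consider the exact sequence
\[
\pi_2\G^1_\tp(\CC)\longrightarrow\pi_2\G^2_\tp(\CC)\cong\pi_0\G^0_\tp(\CC)\xrightarrow{\ \mathrm{rank}\ }\ZZ .
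\]
The first group is generated by $s\pos(b)$, and the kernel of the rank is generated by $t$. Hence $cb=\pm\sig_0(t)=\pm2$. The real case follows by complexification, which is an isomorphism on $K_{-8}$ of the coefficients.
\end{proof}

\subsection{Rho classes}

Let $\Pi Y$ be the fundamental groupoid of $Y$. Linearization, using the orientation of $\nu$, and completion give a natural transformation
\begin{equation}\label{natural}
\LA^r(Y)\to\G^r(\ZZ[\Pi Y])\to\G^r(C^*_{\max}\Pi Y)\xrightarrow{\sig_m}\Sigma^m\K(C^*_{\max}\Pi Y).
\end{equation}
The assembly map of $Y\mapsto\K(C^*_{\max}\Pi Y)$, followed by passage to the reduced algebra, is the analytic assembly map $X_+\wedge\K(\FF)\to\K(\Cr\Gamma)$. We denote its cofibre by $\San(X)$. The associated long exact sequence is that of Higson and Roe \cite{HR,HPR,HP}. We recall the identification in the proof of Proposition \ref{structure}.

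\begin{definition}\label{maps}
The map of assembly maps induced by \eqref{natural} is the left square of \eqref{new}. It defines $\beta_m$ and $\Ind_m$. The induced map of cofibres is $\rho_m$.
\end{definition}

For admissible $m\ge n-1$, composing with \eqref{wwmap} gives the \emph{rho class of a bundle},
\[
\rho_m\colon\pi_k\Sfib(V)\longrightarrow K_{n+k+1-m}(D^*(\widetilde V)^\Gamma),\qquad k\ge0 .
\]

\section{The realization theorem}

In this section $\FF=\RR$, $4\mid m$ and $m-2\le r\le m+1$.

A functor $\mathbf E$ from groupoids to spectra defines a $\Gamma$-homology theory $H^\Gamma_*(-;\mathbf E)$ by evaluation on the transport groupoids of orbits \cite{DL}. We regard a $\Gamma$-map as a pair by means of its mapping cylinder. Write $KO^\Gamma_*$ and $ko^\Gamma_*$ for the theories with coefficients $\K(\Cr H)$ and $\kk(\Cr H)$ at $\Gamma/H$. Then $\pi_j\San(X)=KO^\Gamma_j(\mathrm{pt},\widetilde X)$. The map $\iota$ is induced by $\kk\to\K$ and by the projection $\EG\to\mathrm{pt}$, where $\EG$ classifies proper actions. By the Baum--Connes conjecture we mean that $KO^\Gamma_*(\EG)\to KO_*(\Cr\Gamma)$ is bijective.

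\begin{theorem}\label{realization}
For every $x\in ko^\Gamma_j(\EG,\widetilde X)$ there is $z\in\pi_{m+j}\St^r(X)$ with
\[
\rho_m(z)=8\,\iota(x)\quad\text{in}\quad KO_j(D^*(\widetilde X)^\Gamma).
\]
Likewise, the images of $\beta_m$ and $\Ind_m$ contain $8$ times the images of $ko_j(X)$ and $ko_j^\Gamma(\EG)$, respectively.
\end{theorem}

The proof occupies Section \ref{proof}.

\begin{corollary}\label{cokernel}
Let $\Gamma$ satisfy the Baum--Connes conjecture, and let $d=\max(\dim\EG,\dim X+1)$ be finite. Let $l\ge0$ and $j\ge d-8l$. Then $2^{4l+3}$ annihilates the cokernels of all three vertical maps of \eqref{new} on $\pi_{m+j}$.

For $X=S^{d-1}$ with $d\ge3$, and $j=d-8l$, the cokernel of $\rho_m$ is $\ZZ/2^{4l+3}$.
\end{corollary}
\begin{proof}
We treat $\rho_m$; the other two maps are handled in the same way. The pair $(\EG,\widetilde X)$ has dimension at most $d$, and the cofibre of $\kk\to\K$ has homotopy only in negative degrees. Together with the Baum--Connes isomorphism, this shows that $\iota$ is onto in degrees $\ge d$.

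Let $v$ be an analytic class of degree $j$, and $v'$ its Bott translate in degree $j+8l$. Theorem \ref{realization}, applied to $m-8l$ and $r-8l$, gives $z$ with $\rho_{m-8l}(z)=8v'$. By Lemma \ref{properties}(3), the image of $z$ in $\pi_{m+j}\St^r(X)$ has rho class $\pm2^{4l+3}v$.

For the sphere, the target of $\rho_m$ is $\widetilde{KO}_{j-1}(S^{d-1})=KO_{-8l}=\ZZ$. By commutativity with $\beta_m$, the image of $\rho_m$ is contained in that of
\[
\sig_m\colon\pi_{m-8l}\G^{m+1}(\ZZ)=L_{m-8l}(\ZZ)\longrightarrow KO_{-8l}.
\]
The source is generated by the $E_8$ form. By Lemma \ref{properties}(1) and (3) its image is $\pm8\cdot16^l$.
\end{proof}

For a closed manifold the degrees $j\ge d$ lie beyond the known stable range. The geometric consequences therefore come from Theorem \ref{realization} itself, which has no restriction on $j$.

\begin{corollary}\label{bundles}
\begin{enumerate}
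\item Let $V$ be a closed connected oriented topological manifold of dimension $n\ge5$, with $m-2\le n\le m+1$. Let $k\ge1$ lie in its concordance stable range. Then every element of $8\,\iota\bigl(ko^\Gamma_{n+k+1-m}(\EG,\widetilde V)\bigr)$ is the rho class of a bundle over $S^k$.
\item For every $q$ there are a closed simply connected smooth manifold $V$, an integer $k\ge1$ and an element of $\pi_k\Sfib(V)$ which vanishes in the block structure space and whose rho class has order at least $2^q$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Theorem \ref{realization} with $r=n$ and from \eqref{wwmap}.

For (2) let $X=\Sigma\RR P^{2l}$ with $l=2q+8$ and trivial $\nu$. Then $\widetilde K_0(X)=\ZZ/2^l$. The sequence $\widetilde{KO}_0(X)\to\widetilde K_0(X)\to\widetilde{KO}_{-2}(X)$ of finite $2$-groups is exact. By periodicity, there are therefore $j>\dim X$ and $v\in\pi_j\San(X)=\widetilde{KO}_{j-1}(X)$ of order at least $2^{q+4}$.

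Take $n=m$ a large multiple of $4$. Corollary \ref{cokernel} gives $z\in\pi_{n+j}\St^n(X)$ with $\rho_n(z)=8v$. The reduced homology of $X$ is annihilated by $2$, and $\LL(\ZZ)_{(2)}$ is a sum of suspensions of $H\ZZ_{(2)}$ and $H\ZZ/2$ \cite{TW}. So $2$ annihilates $\pi_*\St^\infty(X)=\widetilde H_{*-1}(X;\LL(\ZZ))$. Hence $2z$ vanishes in $\St^\infty(X)$, while its rho class $16v$ has order at least $2^q$.

Let $V$ be the boundary of a smooth regular neighbourhood of $X$ in $\RR^{n+1}$. It is simply connected and stably parallelizable, and $X$ is a homotopy retract of $V$. Thus the image of $2z$ in $\pi_{n+j}\St^n(V)$ has the same two properties. For large $n$ this group is $\pi_{j-1}\Sfib(V)$.
\end{proof}

\section{Mapping the parametrized surgery sequence to K-theory}

We first identify the maps of Definition \ref{maps} in the degrees which occur in \eqref{classical}. In the next two subsections $\FF=\CC$, the manifold $V$ is smooth, $n$ is odd, $m=n+1$ and $r=n+2$. In degrees $\le n+1$ the top row of \eqref{new} is then the algebraic surgery sequence. We suppress Bott periodicity and signs which depend only on $n$.

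\subsection{The maps $\Ind$ and $\beta$}

Let $D_M$ denote the sum of two copies of the odd signature operator of $M$, as in \cite{PS}.

\begin{proposition}\label{outer}
The map $\Ind_m$ is the $C^*$-algebraic signature of \cite{HR} on $L_{n+1}(\ZZ\Gamma)$, and twice that signature on $L_n(\ZZ\Gamma)$. The map $\beta_m$ sends a degree one normal map $f\colon M\to V$ to $f_*[D_M]-[D_V]$.
\end{proposition}
\begin{proof}
The even degree is Lemma \ref{properties}(1).

In odd degree we compare two natural, Morita invariant homomorphisms $L_n(A)\to K_1(A)$ on unital $C^*$-algebras. By periodicity let $n=1$. The map $\pos$ induces an isomorphism $K_1(A)\cong L_1(A)$ \cite{LN}. Hence every class is the image of the symmetric signature of the circle, in $L_1(C^*\ZZ)$, under a homomorphism $C^*\ZZ\to M_k(A)$. On that class both $\sig_0$ and the signature of \cite{HR} give a generator of $K_1(C^*\ZZ)$. Now use $\sig_2=2\sig_0$.

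Let $[M]_{\LL}\in H_n(M;\LL(\CC))$ be the image of Ranicki's fundamental class. The normal invariant of $f$ maps to $f_*[M]_{\LL}-[V]_{\LL}$ \cite[\S\S16--18]{Ra}. It remains to show that $\sig_m[M]_{\LL}=[D_M]$. Both sides define natural homomorphisms $\Omega^{SO}_n(Y)\to K_n(Y)$; for the right side see \cite{RoW}. They agree after assembly, by the previous paragraph and the equality of the $C^*$-algebraic signature with the index of the signature operator \cite{HR}.

By \cite{Le} there is a homology equivalence $T\to M$ with $T$ a finite locally CAT(0) cube complex. It is bijective on oriented bordism, and assembly is injective for $T$ by \cite{HK}. So the two homomorphisms agree on $T$, and therefore on $M$.
\end{proof}

\subsection{The structure set and the map $\rho$}

Let $f\colon M\to V$ be an orientation preserving homotopy equivalence. Attach the open cones $M\times[1,\infty)$ and $V\times[1,\infty)$ to the ends of its mapping cylinder. The result $W_f$ is an $(n+1)$-dimensional Poincar\'e space, controlled over the open cone of $V$. Its signature lies in the K-theory of the equivariant Roe algebra of that cone, which is $K_{n+1}(D^*(\widetilde V)^\Gamma)$. This is the structure invariant of Higson and Roe \cite[III]{HR}. For its comparison with the rho class of \cite{PS} see \cite{WXY,LXY}.

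\begin{proposition}\label{structure}
The map $\rho_m$ sends the class of $f$ to the signature of $W_f$.
\end{proposition}
\begin{proof}
Triangulate $V$. For a subcomplex $Y$, with preimage $\widetilde Y\subset\widetilde V$, let $\mathcal O(Y)$ be the equivariant Roe category of $\widetilde Y\times[1,\infty)$ with its conical path metric. Let $\mathcal C(Y)$ be the full subcategory of objects of bounded height. Then $\mathcal C(V)$ is Morita equivalent to $\Cr\Gamma$. For a simplex $\tau$, the category $\mathcal C(\tau)$ is Morita equivalent to $\CC$, and $\mathcal O(\tau)$ has an Eilenberg swindle.

For $\mathbf E=\G^r$, $\LL$ or $\K$ we thus have $\colim_\tau\mathbf E(\mathcal O(\tau))=0$. This gives a map
\[
c_{\mathbf E}\colon\cofib\Bigl(\colim_\tau\mathbf E(\mathcal C(\tau))\to\mathbf E(\mathcal C(V))\Bigr)\longrightarrow\mathbf E(\mathcal O(V)),
\]
natural in $\mathbf E$. The map $c_{\K}$ is an equivalence, because the cofibre of $\K(\mathcal C(Y))\to\K(\mathcal O(Y))$ is excisive in $Y$ \cite{HPR}. It is our identification of $\pi_*\San(V)$ with $K_*(D^*(\widetilde V)^\Gamma)$. Naturality for $\G^r\to\LL$ and for $\sig_m$ gives
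\[
\rho_m[f]=\sig_m(c_{\LL}[f]).
\]
The signature of \cite{HR} is a bordism invariant which has the description in Lemma \ref{properties}(1) on forms. So it agrees with $\sig_m$ on $L_m(\mathcal O(V))$, and it suffices to show that $W_f$ represents $c_{\LL}[f]$.

Let $\Omega(Y)$ be the bordism spectrum of triangulated oriented manifold ads over $Y$. The symmetric signature is a natural map $\Omega(Y)\to\LL(\mathcal C(Y))$. Under $\Omega(V)\simeq\colim_\tau\Omega(\tau)$ it induces the fundamental classes $[M]_{\LL}$. With complex coefficients, $[f]$ is represented by the cycle $M\sqcup-V$ of $\Omega(V)$, together with the null bordism of its symmetric signature given by the mapping cylinder \cite[\S18]{Ra}.

For an ad $P$, give the cone $P\times[1,\infty)$ its standard triangulation of bounded geometry. This is compatible with faces, and by \cite[II]{HR} its chains form a Poincar\'e ad over $\mathcal O(Y)$. The cones thus give a null homotopy of $\Omega(Y)\to\LL(\mathcal O(Y))$ which is natural in $Y$. On $\Omega(V)\simeq\colim_\tau\Omega(\tau)$ it factors through the contractible spectrum $\colim_\tau\LL(\mathcal O(\tau))$. It therefore agrees with the null homotopy used to define $c_{\LL}$. Hence $c_{\LL}[f]$ is the union of the cones with the mapping cylinder, which is $W_f$.
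\end{proof}

\subsection{The map of cofibre sequences}

\begin{theorem}\label{main}
Let $X$ be a finite connected complex with an oriented stable spherical fibration. Let $m$ be admissible and $r\le m+1$. Then \eqref{new} is a map of cofibre sequences of spectra, compatible with increasing $r$. It is natural for maps of such complexes which are injective on $\pi_1$. Moreover:
\begin{enumerate}
\item If $X=V$ is smooth, $n$ is odd, $\FF=\CC$, $m=n+1$ and $r=n+2$, it induces \eqref{classical} up to signs, with the doubled operator in odd dimensions.
\item After inverting $2$ it factors through the algebraic surgery sequence, that is, through $r=\infty$.
\item On homotopy groups, any map of spectra from $\St^\infty(X)$, or from a connective cover of it, to $\Sigma^m\San(X)$ takes only values divisible by every power of $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
The map and its naturality come from Definition \ref{maps}. Part (1) consists of Propositions \ref{outer} and \ref{structure}. By Lemma \ref{properties}(3), the maps $\pm16^{-l}\sig_{m+8l}$ are compatible as $l$ grows. Their colimit gives (2).

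L-spectra of rings are $2$-locally sums of Eilenberg--MacLane spectra \cite{TW}, so their mod $2$ K-homology vanishes. The same is then true of $\St^\infty(X)$. It is true of its connective covers too, since it is true of all bounded above spectra. As $\San(X)$ is a $\K(\FF)$-module, any map as in (3) is null modulo $2^q$ for every $q$.
\end{proof}

If $K_*(\Cr\Gamma)$ is finitely generated, the values in (3) are torsion. So (2) has no integral version, even after multiplication by a non-zero integer; spheres already show this, by Corollary \ref{cokernel}. The argument for (3) is the one used in \cite{LN} to rule out integral maps from L-theory to K-theory.

\section{Proof of the realization theorem}\label{proof}

We prove Theorem \ref{realization} in two steps. We first reduce it to the construction of a class over $\QQ$ which vanishes over every $\QQ_p$. We then construct this class. Throughout, commutative coefficient rings, including $\CC$, carry the identity involution. We may assume $r=m-2$. We may also assume $j\ge0$, since otherwise $x=0$.

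\subsection{Reduction to rational coefficients}

We begin by discarding the part of $\G^r$ which comes from $\Ka[\frac12]$. The endomorphism $h=\hyp\circ\fgt$ is the action of the free orbit in the Burnside ring of $C_2$. It acts as zero on $\LL$, and inverting it inverts $2$ on homotopy orbits. Put $\Gb^r=\fib(\G^r\to\G^r[h^{-1}])$. Then (G1) gives a cofibre sequence
\begin{equation}\label{bar}
\bigl(S^{r\sigma}\wedge\fib(\Ka\to\Ka[\tfrac12])\bigr)_{hC_2}\longrightarrow\Gb^r\longrightarrow\LL .
\end{equation}
So a map induces an equivalence on $\Gb^r$ if it does so on $\LL$ and on $\Ka/2$. The corresponding statement holds for cartesian squares. The functors $\Gb^r$ inherit the maps $s$, the periodicity (G2), and the products (G3) with one factor barred.

For a commutative ring $R$ put
\[
\W^r(R)=\cofib\bigl(X_+\wedge\G^r(R)\to\G^r(R\Gamma)\bigr),
\]
and define $\Wb^r(R)$ in the same way from $\Gb^r$. Thus
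\[
\pi_j\Wb^r(R)=H^\Gamma_j(\mathrm{pt},\widetilde X;\Gb^r(R[-])).
\]
These functors of $R$ preserve filtered colimits and finite products, because $\Ka$ and $\LL$ do. For $r\le1$, a homomorphism $R\to\RR$ and the map $\sig_0$ give
\[
\sig\colon\Wb^r(R)\longrightarrow\W^r(\RR)\longrightarrow\San(X).
\]

\begin{proposition}\label{rational}
For every $x\in ko_j^\Gamma(\EG,\widetilde X)$ there is $y\in\pi_j\Wb^{-2}(\QQ)$ which satisfies $\sig(y)=8\iota(x)$ and vanishes over $\QQ_p$ for every prime $p$.
\end{proposition}

We prove this in Section \ref{construction}. Two lemmas allow us to lift $y$. Write $\ZZ_N=\prod_{p\mid N}\ZZ_p$.

\begin{lemma}\label{arithmetic}
The total fibre of the square
\[
\begin{CD}
\Wb^r(\ZZ)@>>>\Wb^r(\ZZ[\frac1N])\\
@VVV @VVV\\
\Wb^r(\ZZ_N)@>>>\Wb^r(\ZZ_N[\frac1N])
\end{CD}
\]
has no homotopy above degree $r$.
\end{lemma}
\begin{proof}
The rings $\ZZ\Gamma$ and $\ZZ_N\Gamma$ have no $N$-torsion and agree modulo every power of $N$. So they have the same Poincar\'e category of perfect complexes which become acyclic when $N$ is inverted. The Verdier quotients by this category are dense in the categories of perfect complexes over $\ZZ[\frac1N]\Gamma$ and $\ZZ_N[\frac1N]\Gamma$.

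With these quotients in the right column, $\G^r$ gives a cartesian square, by (G4). Passing to all perfect complexes changes the right column by spectra with no homotopy above degree $r$, again by (G4). This proves the bound for the square of the spectra $\G^r(R\Gamma)$. For the trivial group the localizations are onto on $K_0$, so the quotients contain all perfect complexes. Hence the square of the spectra $X_+\wedge\G^r(R)$ is cartesian. The bound follows for $\W^r$. It is preserved by inverting $h$ and by taking fibres, so it holds for $\Wb^r$.
\end{proof}

Let $\Sph_2$ be the $2$-complete sphere spectrum. For $R=\Sph$ or $\Sph_2$, apply $\G^r$ to the compact parametrized $R$-modules over a space, with the $\nu$-twisted quadratic structure. Let $\W^r(R)$ be the cofibre of the resulting assembly map at $X$, and define $\Wb^r(R)$ likewise.

\begin{lemma}\label{sphere}
Linearization gives a cartesian square
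\[
\begin{CD}
\Wb^r(\Sph)@>>>\Wb^r(\ZZ)\\
@VVV @VVV\\
\Wb^r(\Sph_2)@>>>\Wb^r(\ZZ_2).
\end{CD}
\]
\end{lemma}
\begin{proof}
For a connected space $Y$ over $X$ let $\Lambda=\Sph[\Omega Y]$ and $\Lambda'=\Sph_2[\Omega Y]$. Consider the square formed by $\Lambda$, $\Lambda'$ and their rings of components $\ZZ[\pi_1Y]$, $\ZZ_2[\pi_1Y]$. It is cartesian on $\LL$ by (G5).

By the Dundas--Goodwillie--McCarthy theorem \cite{DGM}, the fibre of $\Ka(\Lambda)\to\Ka(\pi_0\Lambda)$ agrees mod $2$ with the corresponding fibre in topological cyclic homology, and likewise for $\Lambda'$. The maps $\Lambda\to\Lambda'$ and $\pi_0\Lambda\to\pi_0\Lambda'$ are mod $2$ equivalences of connective ring spectra. They therefore induce mod $2$ equivalences on topological cyclic homology. So the square is cartesian on $\Ka/2$.

By \eqref{bar} it is cartesian on $\Gb^r$. Apply this to $Y=X$ and to the points of $X$, and pass to the cofibres of assembly.
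\end{proof}

\begin{proof}[Proof of Theorem \ref{realization}]
Take $y$ from Proposition \ref{rational}. It comes from a class $y_N\in\pi_j\Wb^{-2}(\ZZ[\frac1N])$ for some even $N$. This class vanishes over $\ZZ_N[\frac1N]=\prod_{p\mid N}\QQ_p$. Hence the pair $(y_N,0)$ lifts to the homotopy pullback of the square in Lemma \ref{arithmetic}, taken with superscript $-2$. The obstruction to lifting further to the upper left corner lies in $\pi_{j-1}$ of the total fibre. This group is zero, because $j-1>-2$.

We obtain $y_\ZZ\in\pi_j\Wb^{-2}(\ZZ)$, which has signature $8\iota(x)$ and vanishes over $\ZZ_2$. By (G2) we regard it as an element of $\pi_{m+j}\Wb^{m-2}(\ZZ)$. By Lemma \ref{sphere} it lifts to $\Wb^{m-2}(\Sph)$, and we map the lift to $\W^{m-2}(\Sph)$.

The spectra $\St^{m-2}(X)$ and $\W^{m-2}(\Sph)$ differ only in the use of finite or compact objects, and these coincide over a point. By (G4), the map from the first to the second is onto on $\pi_{m+j}$. This gives $z\in\pi_{m+j}\St^{m-2}(X)$. Since $\rho_m$ factors through linearization, $\rho_m(z)=8\iota(x)$.

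For $\beta_m$ and $\Ind_m$, replace $\W^r$ throughout this section by the source or the target of the assembly map. Replace the pair $(\EG,\widetilde X)$ by $\widetilde X$ or $\EG$, respectively. The arguments are otherwise unchanged.
\end{proof}

\subsection{Proof of Proposition \ref{rational}}\label{construction}

For a finite extension $F'/F$ of fields of characteristic zero, restrict scalars and compose forms with the field trace. This defines a transfer
\[
\tr_{F'/F}\colon\G^r(F'[\mathcal G])\to\G^r(F[\mathcal G]),
\]
natural in the groupoid $\mathcal G$, and hence a transfer on $\Wb^r$. It commutes with $s$, with $\fgt$ and with extension of the base field. It satisfies the projection formula $\tr(u\cdot v_{F'})=\tr(u)\cdot v$. The last two statements come from natural isometries of forms, so they too are natural in $\mathcal G$.

\subsubsection{The real place}

\begin{lemma}\label{real}
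There are a number field $F\subset\RR$ and a class $x_F\in\pi_j\Wb^0(F)$ which satisfies $\sig(x_F)=2\iota(x)$ and vanishes over $F(i)$.
\end{lemma}
\begin{proof}
For a finite group $H$, the algebras $\RR H$ and $\CC H$ are products of matrix algebras over $\RR$, $\CC$ and $\mathbb H$. By Suslin's theorem, $\Ka\to\kk$ is a mod $2$ equivalence for these algebras \cite{Su1}, \cite[\S VI.3]{We}. By \eqref{bar}, the maps
\begin{equation}\label{rigidity}
\Gb^0(RH)\longrightarrow\Gb^0_\tp(RH),\qquad R=\RR,\ \CC,
\end{equation}
are equivalences.

The class $t$ has rank zero, so it lifts to $\bar t\in\pi_0\Gb^0_\tp(\RR)$. Its image over $\CC$ is zero, because $\pi_0\Gb^0_\tp(\CC)=0$. Indeed, the rank identifies $\pi_0\G^0_\tp(\CC)$ with $\ZZ$. Moreover $\G^0_\tp(\CC)[h^{-1}]$ is a summand of $ku[\frac12]$, so it has trivial $\pi_1$.

It follows that
\[
\bar t\cdot\pos(x)\in H_j^\Gamma\bigl(\EG,\widetilde X;\Gb^0_\tp(\RR[-])\bigr)
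\]
vanishes over $\CC$. All isotropy groups here are finite, so \eqref{rigidity} allows us to drop the subscript ``top'', over $\RR$ and over $\CC$. Projecting $\EG$ to a point gives $x_\RR\in\pi_j\Wb^0(\RR)$, which vanishes over $\CC$. Since $\sig_0$ factors through $\G^0_\tp$, Lemma \ref{properties}(2) gives $\sig(x_\RR)=2\iota(x)$.

The class $x_\RR$ comes from a class $x_B$ over a finitely generated $\QQ$-subalgebra $B\subset\RR$. As $\CC$ is the filtered union of the rings $B[i]=B[T]/(T^2+1)$, we may enlarge $B$ so that $x_B$ vanishes over $B[i]$.

The homomorphisms $B\to\RR$ form a real algebraic set defined over $\QQ$. This set is locally path connected. Its points with algebraic coordinates are dense, by Tarski's transfer principle. Hence there is a homomorphism $B\to C([0,1],\RR)$ which is the inclusion at $0$ and has values in a number field $F\subset\RR$ at $1$. Let $x_F$ be the image of $x_B$ at $1$. It vanishes over $F(i)$.

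Finally apply the naturality of $\sig_0$ to $C^*$-categories with coefficients in $C([0,1],\RR)$. The two evaluations induce the same map on topological K-theory and on the cofibres of assembly. Therefore $\sig(x_F)=\sig(x_\RR)$.
\end{proof}

\subsubsection{The finite places}

\begin{lemma}\label{local}
Let $E$ be a finite extension of $\QQ_p$, and let $v\in\pi_j\Wb^0(E)$ vanish over $E'=E(i)$. Then $u\cdot v=0$ for every $u\in\pi_0\G^{-2}(E)$.
\end{lemma}
\begin{proof}
The group $\pi_0\G^{-2}(E)=\pi_2\mathrm{GW}^{[2]}(E)$ is the symplectic K-group $KSp_2(E)$. Suslin \cite[\S6]{Su2} gives an exact sequence
\[
0\longrightarrow I^3(E)\longrightarrow KSp_2(E)\xrightarrow{\ \fgt\ }K_2(E)\longrightarrow0,
\]
where $I$ is the fundamental ideal of the Witt ring. For $p$-adic fields $I^3=0$, so $\fgt$ is bijective for both $E$ and $E'$.

The norm $K_2(E')\to K_2(E)$ is onto. Indeed, its cokernel is annihilated by $2$. Modulo $2$, the norm residue symbol identifies it with corestriction on the $2$-torsion of the Brauer groups, and this is bijective for $p$-adic fields.

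Thus $u=\tr_{E'/E}(u')$ for some $u'$, and $u\cdot v=\tr_{E'/E}(u'\cdot v_{E'})=0$.
\end{proof}

\subsubsection{The transfer to $\QQ$}

Take $F$ and $x_F$ from Lemma \ref{real}. By weak approximation there is $a\in F^\times$ which is negative under the given inclusion $F\subset\RR$ and positive under every other real embedding. The class $\langle1\rangle-\langle a\rangle$ has rank zero. By (G1) it equals $s(\alpha)$ for some $\alpha\in\pi_0\G^{-1}(F)$. Define
\[
y=\tr_{F/\QQ}(\alpha^2\cdot x_F)\in\pi_j\Wb^{-2}(\QQ).
\]

For a prime $p$ we have $F\otimes\QQ_p=\prod_{w\mid p}F_w$. So the image of $y$ over $\QQ_p$ is
\[
\sum_{w\mid p}\tr_{F_w/\QQ_p}\bigl(\alpha_{F_w}^2\cdot x_{F_w}\bigr).
\]
Each $x_{F_w}$ vanishes over $F_w(i)$. Hence every summand is zero, by Lemma \ref{local}.

To compute the signature of $y$ we may first apply $s^2$. The image of $s^2(y)$ over $\RR$ is
\[
\sum_{w\mid\infty}\tr_{F_w/\RR}\bigl((\langle1\rangle-\langle a\rangle)^2\cdot x_{F_w}\bigr).
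\]
At every archimedean place except the given one, $a$ is a square and the summand vanishes. At the given place the transfer is the identity, and $\langle1\rangle-\langle a\rangle=t$. By Lemma \ref{properties}(2),
\[
\sig(y)=\sig(t^2\cdot x_F)=4\sig(x_F)=8\,\iota(x).
\]
This proves Proposition \ref{rational}, and with it Theorem \ref{realization}.\qed

\end{document}
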